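# Essential commutants of Toeplitz algebras on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the essential commutant of the Toeplitz algebra on the Bergman space of every domain in $\mathbb C^d$, and more generally on every reproducing kernel subspace of an $L^2$ space. An operator commutes modulo compact operators with all Toeplitz operators with bounded symbols exactly when it is a compact perturbation of a Toeplitz operator $T_f$ whose Hankel operators $H_f$ and $H_{\bar f}$ are both compact. For Bergman spaces, this was known on the ball, on smooth strongly pseudoconvex domains, and on the polydisc. The result follows from a distance estimate with absolute constants. On domains with bounded intrinsic geometry, including all bounded symmetric and all bounded convex domains, the symbol can be taken to have vanishing oscillation. A bounded planar domain shows that this refinement and the double commutant relation in the Calkin algebra both fail in general. The proof uses phase tests for $L^1$ densities, Gaussian averages, and a separation argument. It requires no kernel estimates.

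## 1. Introduction and main results

### 1.1. Setting and problem

Let $(X,\mu)$ be a $\sigma$-finite measure space and let $\mathcal H$ be a closed subspace of $L^2=L^2(X,\mu)$. Write $J:\mathcal H\to L^2$ for the inclusion and $P=JJ^*$ for the orthogonal projection. For $f\in L^\infty$, multiplication by $f$ is denoted by $M_f$, and we set
$$
T_f=J^*M_fJ,\qquad H_f=(I-P)M_fJ .
$$
The *Toeplitz algebra* $\mathcal T$ is the $C^*$-algebra generated by $\{T_g:g\in L^\infty\}$. Let $\mathcal K$ be the ideal of compact operators on $\mathcal H$ and let $\pi$ be the quotient map onto the Calkin algebra. The essential commutant of $\mathcal Z\subset\mathcal B(\mathcal H)$ is
$$
\operatorname{EssCom}(\mathcal Z)=\{A\in\mathcal B(\mathcal H):[A,Z]\in\mathcal K\text{ for all }Z\in\mathcal Z\}.
$$
As on the circle, we put
$$
QC=\{f\in L^\infty:[M_f,P]\text{ is compact}\}
=\{f\in L^\infty:H_f\text{ and }H_{\bar f}\text{ are compact}\}.
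$$

The study of essential commutants goes back to Johnson and Parrott [5], Voiculescu [11], and Popa [8]. In 1977, Davidson [2] proved that
$$
\operatorname{EssCom}(\mathcal T)=\{T_f:f\in QC\}+\mathcal K \tag{1.1}
$$
on the Hardy space of the circle. For Hardy spaces in several variables, see Didas, Eschmeier, and Everard [3]. These arguments depend on isometric multipliers, and on a Bergman space only constants are isometric multipliers.

For the Bergman space $L^2_a(\Omega)$ of a bounded domain, let $VO$ be the class of bounded continuous functions whose oscillation on the Bergman ball of radius one about $z$ tends to zero as $z\to\partial\Omega$. This class comes from the work of Berger, Coburn, and Zhu [1]. Forty years after Davidson's theorem, Xia [15] proved that on the unit ball
$$
\operatorname{EssCom}(\mathcal T)=\{T_f:f\in VO\}+\mathcal K, \tag{1.2}
$$
which is equivalent to (1.1) there. He then obtained the double commutant relation [16]
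$$
\pi(\mathcal T)''=\pi(\mathcal T), \tag{1.3}
$$
which fails on the Hardy space [14]. Wang and Xia [12] extended (1.2) and (1.3) to smoothly bounded strongly pseudoconvex domains, and Zhu and Zhang [17] treated the polydisc. The Gaussian Fock space was handled by Wu and Zheng [13] and by Hagger [4].

These proofs use an explicit kernel or precise off-diagonal estimates, together with a compactness criterion for operators in $\mathcal T$. Such tools are unavailable on a general domain. To our knowledge, the following problem has remained open even for irreducible bounded symmetric domains of higher rank and for convex domains.

**Problem 1.1.** Determine $\operatorname{EssCom}(\mathcal T)$ on the Bergman space of an arbitrary domain. Which of (1.1), (1.2), and (1.3) remain true?

### 1.2. Main results

Our only hypothesis on $\mathcal H$ is that there are measurable sets
$$
X_1\subset X_2\subset\cdots,\qquad \bigcup_N X_N=X,\qquad\text{with each } M_{\mathbf 1_{X_N}}J\text{ compact}. \tag{1.4}
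$$
Call $\mathcal H$ a *reproducing kernel subspace* if it has a countable orthonormal basis $(e_j)$ with $\kappa=\sum_j|e_j|^2<\infty$ almost everywhere. Such a space satisfies (1.4). Indeed, choose $X_N$ of finite measure with $\kappa\le N$ on $X_N$. Then the operators in (1.4) are Hilbert–Schmidt.

This covers the Bergman space of any domain with any positive continuous weight. It also covers weighted Fock spaces, harmonic Bergman spaces, Paley–Wiener spaces, and all closed subspaces of $\ell^2$.

**Theorem 1.1.** *Suppose (1.4) holds.*

*(a) We have $\operatorname{EssCom}(\mathcal T)=\{T_f:f\in QC\}+\mathcal K$.*

*(b) The map $f\mapsto\pi(T_f)$ is a $*$-homomorphism of $QC$ onto $\pi(\mathcal T)'$, with kernel $\{f:M_fJ\text{ is compact}\}$. In particular, $\pi(\mathcal T)'$ is the center of $\pi(\mathcal T)$.*

Example 6.1 shows that (1.4) cannot be omitted. The theorem is a consequence of a quantitative statement. Write $\|\cdot\|_e$ for the essential norm, and set
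$$
\delta(A)=\sup_{\|g\|_\infty\le1}\|[A,T_g]\|,\qquad
\delta_e(A)=\sup_{\|g\|_\infty\le1}\|[A,T_g]\|_e .
$$

**Theorem 1.2.** *Let $A\in\mathcal B(\mathcal H)$.*

*(a) For every closed subspace $\mathcal H$, there is $f\in L^\infty$ with $\|f\|_\infty\le3\|A\|$ and*
$$
\|A-T_f\|\le20\,\delta(A),\qquad \|[M_f,P]\|\le13\bigl(\|A\|\,\delta(A)\bigr)^{1/2}.
$$

*(b) If (1.4) holds, there is $f\in L^\infty$ with $\|f\|_\infty\le3\|A\|$ and*
$$
\|A-T_f\|_e\le20\,\delta_e(A),\qquad \|[M_f,P]\|_e\le13\bigl(\|A\|\,\delta_e(A)\bigr)^{1/2}.
$$

The exponent $1/2$ in (a) is optimal by Example 6.2.

We next pass from $QC$ to $VO$ on Zimmer's domains with bounded intrinsic geometry [18], whose definition is recalled in Section 5. They include strongly pseudoconvex domains, pseudoconvex domains of finite type in $\mathbb C^2$, bounded convex domains with no boundary regularity, bounded homogeneous domains, and Teichmüller spaces.

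**Corollary 1.3.** *Formula (1.2) holds on every bounded domain with bounded intrinsic geometry.*

This contains the descriptions of $\operatorname{EssCom}(\mathcal T)$ in [12, 15, 17]. Our last result completes the answer to Problem 1.1.

**Theorem 1.4.** *There is a bounded domain $\Omega\subset\mathbb C$ for which the following hold on $L_a^2(\Omega)$.*

*(a) $\operatorname{EssCom}(\mathcal T)$ is not contained in $\{T_f:f\in VO\}+\mathcal K$.*

*(b) $\pi(\mathcal T)''\ne\pi(\mathcal T)$.*

Thus (1.1) holds on all domains, whereas (1.2) and (1.3) can fail on a bounded pseudoconvex domain. We do not decide whether (1.3) holds under bounded intrinsic geometry.

### 1.3. Proof strategy and organization

The starting point is the testing method that Qin [9] developed for semiclassical Schatten limits on Fock space. In [9, Lemma 5.2], operator pairings that depend linearly on a bounded symbol are represented by $L^1$ densities. A hypothesis for each fixed symbol then becomes weak convergence in $L^1$, which forces uniform estimates. In [9, Lemma 3.2], the test symbol is the phase of such a density, and random averaging combines many tests.

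We apply this method to a unitary $U$ and the densities $|Uu|^2-|u|^2$. If $U\in\operatorname{EssCom}(\mathcal T)$, they tend weakly to zero along every orthonormal sequence, and (1.4) improves this to norm convergence. Hence $U$ nearly preserves moduli on a subspace of finite codimension.

The main step is to show that such an operator is close to multiplication by a single function. The averaging in [9] uses a lattice of localized kernels, which we do not have. We randomize the vectors instead, as Tselishchev [10] did in proving that bounded maps on $\ell^\infty$ with rank one values at the atoms are completely bounded. This gives a common phase for every finite family. A separation argument then gives one symbol for all vectors. That step is modeled on the minimax argument of Kretschmann, Schlingemann, and Werner [6] for Stinespring dilations.

Section 2 contains two elementary estimates. Section 3 constructs the symbol, and Section 4 proves Theorems 1.1 and 1.2. Corollary 1.3 is proved in Section 5. Section 6 gives the examples and proves Theorem 1.4.

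## 2. Notation and preliminaries

Inner products are linear in the first variable. For $a,b\in\mathbb C^m$, we write $|a|$ for the Euclidean norm and $a\cdot b=\sum_j a_jb_j$.

### 2.1. Toeplitz operators near a unitary

We use the standard identity
$$
T_{fg}-T_fT_g=H_{\bar f}^*H_g . \tag{2.1}
$$
It shows that a contractive symbol has small Hankel operators when its Toeplitz operator is nearly unitary.

**Lemma 2.1.** *If $U$ is unitary on $\mathcal H$ and $\|w\|_\infty\le1$, then*
$$
\|[M_w,P]\|^2\le2\|U-T_w\|,\qquad \|JU-M_wJ\|^2\le2\|U-T_w\| .
$$
*Both inequalities also hold for essential norms.*

*Proof.* We have $[M_w,P]=(I-P)M_wP-PM_w(I-P)$, so its norm is the larger of $\|H_w\|$ and $\|H_{\bar w}\|$. The same is true for essential norms. By (2.1) and $T_{|w|^2}\le I$,
$$
H_w^*H_w\le U^*U-T_w^*T_w,\qquad H_{\bar w}^*H_{\bar w}\le UU^*-T_wT_w^* .
$$
For $S=JU-M_wJ$, we have
$$
S^*S=I-2\operatorname{Re}(U^*T_w)+T_{|w|^2}\le2\operatorname{Re}\bigl(U^*(U-T_w)\bigr).
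$$
Take norms in these three inequalities, in $\mathcal B(\mathcal H)$ or in the Calkin algebra. ∎

### 2.2. Gaussian averages

Let $\gamma=(\gamma_1,\dots,\gamma_m)$ have independent standard complex Gaussian entries, with $\mathbb E|\gamma_j|^2=1$. The next lemma recovers a common phase of two vectors from the moduli of their random combinations.

**Lemma 2.2.** *Let $a,b\in\mathbb C^m$. Put $w=\langle b,a\rangle/|\langle b,a\rangle|$, with $w=1$ if $\langle b,a\rangle=0$. Then*
$$
|a|\,|b-wa|\le2\,\mathbb E\bigl||\gamma\cdot b|^2-|\gamma\cdot a|^2\bigr| .
$$

*Proof.* By appending a zero coordinate, we may assume $m\ge2$. The Hermitian form $\zeta\mapsto|\zeta\cdot b|^2-|\zeta\cdot a|^2$ has eigenvalues $\lambda_+,-\lambda_-,0,\dots,0$, where $\lambda_\pm\ge0$. Its trace and the trace of its square give
$$
\lambda_+-\lambda_-=|b|^2-|a|^2,\qquad
\lambda_+^2+\lambda_-^2=|a|^4+|b|^4-2|\langle b,a\rangle|^2 .
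$$
Since $|b\pm wa|^2=|a|^2+|b|^2\pm2|\langle b,a\rangle|$, it follows that
$$
(\lambda_++\lambda_-)^2=(|a|^2+|b|^2)^2-4|\langle b,a\rangle|^2
=|b+wa|^2|b-wa|^2\ge|a|^2|b-wa|^2 .
$$

By unitary invariance, the value of the form at $\gamma$ is distributed as $\lambda_+Y_1-\lambda_-Y_2$, where $Y_1,Y_2$ are independent exponential variables of mean one. Symmetry and $\mathbb E|Y_1-Y_2|=1$ yield
$$
\mathbb E|\lambda_+Y_1-\lambda_-Y_2|
\ge\mathbb E\bigl[(\lambda_+Y_1-\lambda_-Y_2)\operatorname{sgn}(Y_1-Y_2)\bigr]
=\tfrac12(\lambda_++\lambda_-). \qquad ∎
$$

## 3. The phase tests and the construction of a symbol

This section does not use (1.4). Fix a unitary $U$ on $\mathcal H$, and associate with $u\in\mathcal H$ the real density
$$
q(u)=|Uu|^2-|u|^2\in L^1 .
$$
It represents the commutator pairing, in the sense that
$$
\int_X g\,q(u)\,d\mu=\langle U^*[T_g,U]u,u\rangle,\qquad g\in L^\infty. \tag{3.1}
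$$
We consider closed subspaces $E\subset\mathcal H$ and numbers $\varepsilon\ge0$ such that
$$
\|q(u)\|_{L^1}\le\varepsilon\|u\|^2,\qquad u\in E. \tag{3.2}
$$
The test $g=\operatorname{sgn}q(u)$ in (3.1) shows that (3.2) holds with $E=\mathcal H$ and $\varepsilon=\delta(U)$. We first treat finitely many vectors.

**Lemma 3.1.** *Suppose (3.2) holds, and let $u_1,\dots,u_m,v_1,\dots,v_m\in E$. There is a measurable unimodular function $w$ with*
$$
\Bigl|\sum_j\langle(U-T_w)u_j,v_j\rangle\Bigr|\le2\varepsilon\sum_j\bigl(\|u_j\|^2+\|v_j\|^2\bigr).
$$

*Proof.* Put $u_{m+j}=v_j$, and define
$$
a(x)=(u_j(x))_{j=1}^{2m},\qquad b(x)=((Uu_j)(x))_{j=1}^{2m}.
$$
Let $w(x)$ be the phase that Lemma 2.2 assigns to $a(x),b(x)$. It is measurable. The random vector $u_\gamma=\sum_{j=1}^{2m}\gamma_ju_j$ lies in $E$, and $q(u_\gamma)=|\gamma\cdot b|^2-|\gamma\cdot a|^2$. Lemma 2.2, Tonelli's theorem, and (3.2) give
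$$
\int_X|a|\,|b-wa|\,d\mu\le2\,\mathbb E\|q(u_\gamma)\|_{L^1}
\le2\varepsilon\,\mathbb E\|u_\gamma\|^2=2\varepsilon\sum_{j=1}^{2m}\|u_j\|^2 .
$$
The sum to be estimated is the integral of $\sum_{j=1}^m(Uu_j-wu_j)\overline{v_j}$. By the Cauchy–Schwarz inequality, this function has modulus at most $|b-wa|\,|a|$. ∎

The phase in Lemma 3.1 depends on the family. Convexity removes this dependence.

**Proposition 3.2.** *Suppose (3.2) holds, and let $P_E$ be the orthogonal projection of $\mathcal H$ onto $E$. There is $w\in L^\infty$ with $\|w\|_\infty\le1$ and*
$$
\|P_E(U-T_w)|_E\|\le4\varepsilon .
$$

*Proof.* The map $w\mapsto P_ET_w|_E$ is continuous from the weak-$*$ topology to the weak operator topology. Hence
$$
\mathcal C=\{P_ET_w|_E+S:\ \|w\|_\infty\le1,\ S\in\mathcal B(E),\ \|S\|\le4\varepsilon\}
$$
is convex and compact in the weak operator topology.

Suppose $P_EU|_E\notin\mathcal C$. Then a nonzero weak-operator continuous functional $\Lambda$ satisfies $\operatorname{Re}\Lambda(P_EU|_E)>\sup_{\mathcal C}\operatorname{Re}\Lambda$. Normalize it so that $\|\Lambda\|=1$. The singular value decomposition of the finite rank operator representing $\Lambda$ gives vectors $u_j,v_j\in E$ with
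$$
\Lambda(S)=\sum_{j=1}^m\langle Su_j,v_j\rangle,\qquad\sum_j\|u_j\|^2=\sum_j\|v_j\|^2=1 .
$$
The separation inequality implies
$$
\operatorname{Re}\sum_j\langle(U-T_w)u_j,v_j\rangle>4\varepsilon\qquad\text{whenever }\|w\|_\infty\le1 .
$$
This contradicts Lemma 3.1. ∎

## 4. Fixed tests and the essential commutant

The quantity $\delta_e(U)$ allows a different compact correction for each test symbol. We show that one subspace of finite codimension serves all tests, and then combine the symbols obtained from different subspaces.

### 4.1. Uniform control of the densities

If $\delta_e(U)=0$, then (3.1) says that $q(u_k)\to0$ weakly in $L^1$ for every orthonormal sequence. This is the situation in which [9] uses the Dunford–Pettis theorem. To keep the constant, we use the underlying gliding hump argument directly.

**Lemma 4.1.** *Suppose (1.4) holds, $U$ is unitary, and $\varepsilon>\delta_e(U)$. Then (3.2) holds on a closed subspace $E$ of finite codimension.*

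*Proof.* Otherwise we can choose inductively an orthonormal sequence $(u_k)$ whose densities $q_k=q(u_k)$ satisfy $\|q_k\|_{L^1}>\varepsilon$. By (3.1),
$$
\limsup_{k\to\infty}\Bigl|\int_Xg\,q_k\,d\mu\Bigr|\le\delta_e(U)\qquad\text{for each fixed }g\text{ with }\|g\|_\infty\le1. \tag{4.1}
$$
Both $u_k$ and $Uu_k$ tend weakly to zero. Thus (1.4) gives $\int_{X_N}|q_k|\,d\mu\to0$ for each $N$.

Starting from $N_1=1$, choose alternately increasing indices $k_i$ and $N_{i+1}$ so that
$$
\int_{X_{N_i}}|q_{k_i}|\,d\mu<\frac1i,\qquad\int_{X\setminus X_{N_{i+1}}}|q_{k_i}|\,d\mu<\frac1i .
$$
Define $g=\operatorname{sgn}q_{k_i}$ on $X_{N_{i+1}}\setminus X_{N_i}$, and $g=0$ on $X_1$. Then $\int g\,q_{k_i}\,d\mu\ge\varepsilon-4/i$, contrary to (4.1). ∎

### 4.2. A single symbol modulo compact operators

Lemma 4.1 and Proposition 3.2 give a symbol for each $\varepsilon>\delta_e(U)$. When $\delta_e(U)=0$, we patch these symbols along the exhaustion.

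**Proposition 4.2.** *Suppose (1.4) holds and $U$ is unitary. There is $w$ with $\|w\|_\infty\le1$ and $\|U-T_w\|_e\le5\delta_e(U)$.*

*Proof.* For every $\varepsilon>\delta_e(U)$, Lemma 4.1 and Proposition 3.2 provide a contractive $w$ with $\|U-T_w\|_e\le4\varepsilon$, because $I-P_E$ has finite rank. If $\delta_e(U)>0$, take $\varepsilon=5\delta_e(U)/4$.

Suppose $\delta_e(U)=0$. Choose contractive $w_k$ with $2\|U-T_{w_k}\|_e\le4^{-k}$. Lemma 2.1 gives $\|JU-M_{w_k}J\|_e\le2^{-k}$. Hence $h_k=w_{k+1}-w_k$ satisfies $\|M_{h_k}J\|_e<2^{1-k}$.

For every compact $K:\mathcal H\to L^2$, we have $\|M_{\mathbf 1_{X\setminus X_N}}K\|\to0$ as $N\to\infty$. We can therefore choose $N_1<N_2<\cdots$ such that
$$
\|M_{h_k\mathbf 1_{X\setminus X_{N_k}}}J\|<2^{1-k}. \tag{4.2}
$$
Set $w=w_1$ on $X_{N_1}$ and $w=w_{k+1}$ on $X_{N_{k+1}}\setminus X_{N_k}$. Then $\|w\|_\infty\le1$, and for every $m$,
$$
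w-w_m=-\sum_{k<m}h_k\mathbf 1_{X_{N_k}}+\sum_{k\ge m}h_k\mathbf 1_{X\setminus X_{N_k}} .
$$
Multiplication by the first sum is compact on $\mathcal H$ by (1.4). Multiplication by the second has norm at most $2^{2-m}$ on $\mathcal H$ by (4.2). Consequently $\|U-T_w\|_e\le4^{-m}+2^{2-m}$ for all $m$, and $U-T_w$ is compact. ∎

### 4.3. Proofs of the main theorems

*Proof of Theorem 1.2.* We begin with (b). By homogeneity, assume $\|A\|=1$. Write $A=A_1+iA_2$, with $A_1,A_2$ self-adjoint contractions. Since $\delta_e$ is a norm continuous seminorm with $\delta_e(A^*)=\delta_e(A)$, we have $\delta_e(A_k)\le\delta_e(A)$. Define the unitaries
$$
U_k=(I-A_k^2/4)^{1/2}+iA_k/2,\qquad k=1,2 .
$$
In the expansion $(1-t^2/4)^{1/2}=1-\sum_{m\ge2}c_mt^m$, the coefficients are nonnegative and $\sum_mmc_m=1/(2\sqrt3)<1/2$. The Leibniz rule gives $\delta_e(A_k^m)\le m\,\delta_e(A_k)$. Hence $\delta_e(U_k)\le\delta_e(A)$.

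Proposition 4.2 and Lemma 2.1 now give contractive symbols $w_k$ with
$$
\|U_k-T_{w_k}\|_e\le5\delta_e(A),\qquad\|[M_{w_k},P]\|_e\le(10\,\delta_e(A))^{1/2}.
$$
Put $f=2\operatorname{Im}w_1+2i\operatorname{Im}w_2$. Since $A_k=2\operatorname{Im}U_k$, we obtain
$$
\|f\|_\infty\le2\sqrt2,\qquad\|A-T_f\|_e\le20\,\delta_e(A),\qquad\|[M_f,P]\|_e\le4(10\,\delta_e(A))^{1/2}.
$$
This proves (b).

For (a), repeat the argument with operator norms. Proposition 4.2 is replaced by Proposition 3.2 with $E=\mathcal H$ and $\varepsilon=\delta(U_k)$. ∎

*Proof of Theorem 1.1.* By (2.1),
$$
[T_f,T_g]=H_{\bar g}^*H_f-H_{\bar f}^*H_g ,
$$
which is compact when $f\in QC$. Conversely, $A\in\operatorname{EssCom}(\mathcal T)$ has $\delta_e(A)=0$. Theorem 1.2 (b) then gives $f\in QC$ with $A-T_f\in\mathcal K$. This proves (a).

The set $QC$ is a $C^*$-subalgebra of $L^\infty$, and (2.1) makes $f\mapsto\pi(T_f)$ a $*$-homomorphism on it. Its range is $\pi(\mathcal T)'$ by (a), so $\pi(\mathcal T)'\subset\pi(\mathcal T)$. The identity $M_fJ=JT_f+H_f$ identifies the kernel. ∎

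## 5. Consequences for domains with bounded intrinsic geometry

Theorem 1.1 reduces (1.2) to a statement about compact Hankel operators, for which Zimmer's results suffice.

A domain has *bounded intrinsic geometry* if it carries a complete Kähler metric with two properties. The metric has bounded sectional curvature and positive injectivity radius. It is also uniformly comparable to the Levi form of a $C^2$ function whose gradient is bounded in that metric.

Let $\Omega\subset\mathbb C^d$ be a bounded domain of this kind. Write $\beta$, $B(\zeta,r)$, and $dV$ for the distance, balls, and volume of the Bergman metric, and $\mathbb B$ for the Euclidean unit ball. We use the following facts from [18, Theorems 1.2, 3.2, 3.6, and Proposition 4.1].

* **(Z1)** The Bergman metric is complete. There are $C_1>1$ and holomorphic embeddings $\Psi_\zeta:\mathbb B\to\Omega$, $\zeta\in\Omega$, with $\Psi_\zeta(0)=\zeta$, under which the Bergman metric pulls back to a metric uniformly comparable to the Euclidean one. Moreover, $B(\zeta,s/C_1)\subset\Psi_\zeta(s\mathbb B)\subset B(\zeta,C_1s)$ for $0<s<1/C_1$.
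* **(Z2)** For $f\in L^\infty$, the operator $H_f$ is compact if and only if, for some $r>0$,
$$
\inf\Bigl\{\int_{B(\zeta,r)}|f-h|^2\,dV:\ h\text{ holomorphic on }B(\zeta,r)\Bigr\}\to0\qquad(\zeta\to\partial\Omega).
$$
* **(Z3)** For $f\in L^\infty$, the operator $M_fJ$ is compact if and only if $\int_{B(\zeta,r)}|f|^2\,dV\to0$ as $\zeta\to\partial\Omega$, for some $r>0$.

*Proof of Corollary 1.3.* All limits are taken as $\zeta\to\partial\Omega$. By (Z1), balls of a fixed small radius have volumes bounded above and below by positive constants. The choice of a constant $h$ in (Z2) therefore shows that $VO\subset QC$. By Theorem 1.1, it remains to find, for real $f\in QC$, a function $f_1\in VO$ with $T_f-T_{f_1}$ compact.

By (Z1) and (Z2), there are a small $s>0$ and holomorphic functions $h_\zeta$ on $2s\mathbb B$ such that $\|f\circ\Psi_\zeta-h_\zeta\|_{L^2(2s\mathbb B)}\to0$. Since $f$ is real, $\|\operatorname{Im}h_\zeta\|_{L^2(2s\mathbb B)}\to0$. Interior estimates for harmonic functions and the Cauchy–Riemann equations give $\sup_{s\mathbb B}|\nabla h_\zeta|\to0$. With $c_\zeta=h_\zeta(0)$ and $r=s/(3C_1)$, we obtain
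$$
\int_{B(\zeta,3r)}|f-c_\zeta|^2\,dV\to0 . \tag{5.1}
$$

Define the bounded continuous function
$$
f_1(z)=\frac{\int_\Omega f(y)\,(r-\beta(z,y))_+\,dV(y)}{\int_\Omega(r-\beta(z,y))_+\,dV(y)} .
$$
The denominator has a positive lower bound, so (5.1) implies
$$
\sup_{B(\zeta,2r)}|f_1-c_\zeta|\to0 . \tag{5.2}
$$
By completeness, the balls $B(\zeta,2)$ leave every compact set. Dividing geodesics of length at most one into pieces of length at most $r$, we deduce from (5.2) that $f_1\in VO$. Finally, (5.1) and (5.2) give $\int_{B(\zeta,r)}|f-f_1|^2\,dV\to0$. Hence $T_f-T_{f_1}$ is compact by (Z3). ∎

## 6. Examples and a planar obstruction

Two elementary examples concern the hypothesis and the exponent in the main theorems. We then construct the domain in Theorem 1.4.

### 6.1. The hypothesis and the exponent

**Example 6.1.** Let $\mathcal H\subset L^2(0,1)$ be the closed span of the Rademacher functions $r_j$. Every diagonal entry of $T_g$ equals $\int g$. The other entries are square summable, because the products $r_jr_k$, $j<k$, are orthonormal. Thus $\mathcal T\subset\mathbb CI+\mathcal K$ and $\operatorname{EssCom}(\mathcal T)=\mathcal B(\mathcal H)$, so (1.1) fails.

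**Example 6.2.** Let $\mathcal H\subset\mathbb C^4$ have the orthonormal basis $(c,0,s,s)$, $(0,c,s,-s)$, where $c,s>0$ and $c^2+2s^2=1$. Let $A=\operatorname{diag}(1,-1)$ in this basis. The off-diagonal entries of $T_g$ equal $s^2(g_3-g_4)$, so $\delta(A)=4s^2$. For any $f$, the third coordinate gives
$$
\|A-T_f\|+\|[M_f,P]\|\ge\|JA-M_fJ\|\ge s\max\{|1-f_3|,|1+f_3|\}\ge\tfrac12\delta(A)^{1/2}.
$$
Letting $s\to0$ shows that the exponent $1/2$ in Theorem 1.2 (a) cannot be increased.

### 6.2. A planar domain and its matrix model

Our domain contains many annuli of large modulus. We first record how a holomorphic function behaves on one of them. Integrals are taken with respect to area measure $dv$.

**Lemma 6.3.** *Let $\ell\ge1$, $N=\{e^{-\ell}\sigma<|z-a|<\sigma\}$, and*
$$
\phi(z)=(2\pi\ell)^{-1/2}\,\frac{\mathbf 1_N(z)}{z-a},
$$
*so that $\|\phi\|=1$. Let $u\in L_a^2(N)$, and write $(z-a)u(z)=\sum_{m\in\mathbb Z}\alpha_m((z-a)/\sigma)^m$.*

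*(a) We have $\langle u,\phi\rangle=(2\pi\ell)^{1/2}\alpha_0$. For $m\ge1$, we have $|\alpha_m|\le\sqrt m\,\|u\|$ and $|\alpha_{-m}|\le\sqrt m\,e^{-m\ell}\|u\|$.*

*(b) We have $\int_N|\phi|\,|u-\langle u,\phi\rangle\phi|\,dv\le(6/\ell)^{1/2}\|u\|$.*

*Proof.* Put $z=a+\sigma e^{-t+i\theta}$, so that $0<t<\ell$ and $dv=|z-a|^2\,dt\,d\theta$. This gives the formula for $\langle u,\phi\rangle$, as well as
$$
\|u\|^2=2\pi\sum_m|\alpha_m|^2\int_0^\ell e^{-2mt}\,dt .
$$
For $m\ge1$, the last integral is at least $1/(3m)$. This bound and the substitution $t\mapsto\ell-t$ prove (a).

Let $F_+$ and $F_-$ be the parts of the series with $m\ge1$ and $m\le-1$. For $m\ge1$,
$$
\int_0^\ell e^{t-2mt}\,dt\le\frac1m\le3\int_0^\ell e^{-2mt}\,dt .
$$
Hence $\iint e^t|F_+|^2\le3\iint|F_+|^2$. The Cauchy–Schwarz inequality gives $\|F_+\|_1\le(6\pi)^{1/2}\|F_+\|_2$ for the measure $dt\,d\theta$. The same holds for $F_-$. The integral in (b) equals $(2\pi\ell)^{-1/2}\|F_++F_-\|_1$, and $\|F_+\|_2^2+\|F_-\|_2^2\le\|u\|^2$. This proves (b). ∎

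For $n\ge3$, let $D_n$ be the disc with center $b_n=1-2^{-n}$ and radius $s_n=2^{-n-3}$. These discs have disjoint closures inside the unit disc. Put $p=2^n$ and $\omega_j=e^{2\pi ij/p}$, and let $\ell=\ell_n$ be a large number depending only on $n$. Set
$$
\rho=\tfrac12s_ne^{-\ell},\qquad a_0=b_n,\qquad a_j=b_n+\rho\,\omega_j\quad(1\le j\le p).
$$
Let $\Omega$ be the unit disc with the closed discs $\{|z-a_j|\le e^{-\ell}\rho/p\}$ removed, for all $n\ge3$ and $1\le j\le p$. From now on, $\mathcal H=L_a^2(\Omega)$.

Since $|\omega_j-\omega_k|\ge4/p$ for $j\ne k$, the annuli
$$
N_0=\{e^{-\ell}s_n<|z-a_0|<s_n\},\qquad N_j=\{e^{-\ell}\rho/p<|z-a_j|<\rho/p\}\quad(1\le j\le p)
$$
are disjoint subsets of $\Omega\cap D_n$. Let $\phi_0,\dots,\phi_p$ be the corresponding functions from Lemma 6.3. Define the isometry
$$
\Phi_n:\mathbb C^p\to L^2(\Omega),\qquad\Phi_nc=\sum_{j=1}^pc_j\phi_j .
$$
The matrix $\Delta_n(g)=\Phi_n^*M_g\Phi_n$ is diagonal, with entries $\int g|\phi_j|^2\,dv$. Let $Q_n$ be the orthogonal projection of $\mathbb C^p$ onto $\{c:\sum_jc_j=0\}$. Below, $C$ denotes absolute constants and $C_p$ denotes constants depending only on $p$.

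**Lemma 6.4.** *If $\ell_n$ is sufficiently large, then for $\|g\|_\infty\le1$,*
$$
\|P\Phi_n-\Phi_nQ_n\|\le2p^{-1/2},\qquad\|PM_g\Phi_n-P\Phi_n\Delta_n(g)\|\le p^{-1/2}. \tag{6.1}
$$

*Proof.* For $c$ with $\sum_jc_j=0$, set
$$
u_c(z)=(2\pi\ell)^{-1/2}\sum_{j=1}^p\frac{c_j}{z-a_j}\in\mathcal H .
$$
The substitution $z=b_n+\rho\xi$ gives
$$
\|u_c-\Phi_nc\|^2\le\frac1{2\pi\ell}\int_{\mathbb C}\Bigl|\sum_jc_j\frac{\mathbf 1_{\{|\xi-\omega_j|\ge1/p\}}}{\xi-\omega_j}\Bigr|^2dv(\xi)\le\frac{C_p}{\ell}|c|^2 .
$$
Here the integrand is bounded, and it is $O(|\xi|^{-4})$ because $\sum_jc_j=0$. For large $\ell$, we obtain $\|u_c-\Phi_nc\|\le p^{-1/2}|c|$. Thus $\|(I-P)\Phi_nQ_n\|\le p^{-1/2}$.

For $u\in\mathcal H$, Cauchy's theorem and Lemma 6.3 (a) give $\sum_{j=1}^p\langle u,\phi_j\rangle=\langle u,\phi_0\rangle$. Hence $P(\phi_1+\dots+\phi_p)=P\phi_0$, and $\|P\Phi_n(I-Q_n)\|\le p^{-1/2}$. These two bounds prove the first inequality.

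For any $c\in\mathbb C^p$ and $u\in\mathcal H$, we have
$$
\langle M_g\Phi_nc-\Phi_n\Delta_n(g)c,u\rangle=\sum_{j=1}^pc_j\int_{N_j}g\,\phi_j\,\overline{(u-\langle u,\phi_j\rangle\phi_j)}\,dv .
$$
By Lemma 6.3 (b) and the disjointness of the annuli, the modulus is at most $(6/\ell)^{1/2}|c|\,\|u\|$. The second inequality follows for $\ell\ge6p$. ∎

The next lemma shows that symbols in $VO$ cannot distinguish two neighboring annuli.

**Lemma 6.5.** *If each $\ell_n$ is sufficiently large, then for every $f\in VO$ the difference between the first two diagonal entries of $\Delta_n(f)$ tends to zero.*

*Proof.* For $j=1,2$, let $W_j\subset\Omega$ consist of the points $z=b_n+\rho\xi$ with
$$
e^{\sqrt\ell-\ell}/p\le|\xi-\omega_j|\le4/p,\qquad|\xi-\omega_j|\le|\xi-\omega_k|\quad\text{for all }k .
$$
Put $F_u(\xi)=(z-a_j)u(z)$. Up to normalization, the Bergman length element is
$$
\frac{\sup\{|u'(z)|:\|u\|\le1,\ u(z)=0\}}{\sup\{|u(z)|:\|u\|\le1\}}\,|dz|
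\ \le\ \frac{\sup_{\|u\|\le1}|F_u'(\xi)|}{\sup_{\|u\|\le1}|F_u(\xi)|}\,|d\xi| . \tag{6.2}
$$

Let $\|u\|\le1$. By Cauchy's formula, on $\Omega\cap D_n$ the function $u$ is the sum of the principal parts of its Laurent series on $N_1,\dots,N_p$ and the regular part of its Laurent series on $N_0$. Separating the simple poles, we write
$$
F_u(\xi)=(2\pi\ell)^{-1/2}\sum_{k=1}^p\langle u,\phi_k\rangle\frac{\xi-\omega_j}{\xi-\omega_k}+G(\xi).
$$
Lemma 6.3 (a) gives $|(\xi-\omega_j)G'(\xi)|\le C_pe^{-\sqrt\ell}$ on $W_j$. Indeed, the higher poles at $a_j$ contribute at most $\sum_{m\ge1}m^{3/2}e^{-m\sqrt\ell}$, and the remaining terms contribute at most $C_pe^{-\ell}$.

On $W_j$ we have $|\xi-\omega_k|\ge|\omega_j-\omega_k|/2$. The derivative of the sum over $k$ therefore has modulus at most
$$
4\Bigl(\sum_{k\ne j}|\omega_j-\omega_k|^{-2}\Bigr)^{1/2}\le Cp .
$$
To bound the denominator in (6.2), take $u_c$ from the preceding proof, with coefficient $1$ at $\omega_j$ and $-1$ at $-\omega_j$. Then $\|u_c\|\le2$ and $F_{u_c}(\xi)=(2\pi\ell)^{-1/2}\,2\omega_j/(\xi+\omega_j)$. It follows that the length element on $W_j$ is at most
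$$
\bigl(Cp+C_p\,\ell^{1/2}e^{-\sqrt\ell}\,|\xi-\omega_j|^{-1}\bigr)|d\xi| .
$$

Any two points of $W_j$ can be joined in $W_j$ by two radial segments and an arc of $|\xi-\omega_j|=1/p$. Such a path has Bergman length at most $C+C_p\ell^{3/2}e^{-\sqrt\ell}$, which is at most $C+1$ for large $\ell$. The sets $W_1$ and $W_2$ meet at $(a_1+a_2)/2$, and they approach the boundary point $1$ as $n\to\infty$. Hence the oscillation of $f$ on $W_1\cup W_2$ tends to zero. Since $\int_{W_j}|\phi_j|^2\,dv=1-\ell^{-1/2}$, the assertion follows. ∎

### 6.3. Failure of the two refinements

Fix the numbers $\ell_n$ as in Lemmas 6.4 and 6.5. The resulting model consists of diagonal matrices and an averaging projection. Its use in (b) is in the spirit of Ozawa's separation of quasi-local algebras from uniform Roe algebras [7].

For $T\in\mathcal B(\mathcal H)$, write $T^{(n)}=\Phi_n^*JTJ^*\Phi_n$. Error terms are measured in norm as $n\to\infty$. By (6.1), each $g\in L^\infty$ satisfies
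$$
PM_gP\,\Phi_n=\Phi_nQ_n\Delta_n(g)Q_n+O(p^{-1/2}). \tag{6.3}
$$
The ranges of the $\Phi_n$ are mutually orthogonal, so
$$
\|K\Phi_n\|\to0\quad\text{for every compact operator }K\text{ on }L^2(\Omega). \tag{6.4}
$$

*Proof of Theorem 1.4.* (a) Let $e_1,\dots,e_p$ be the standard basis of $\mathbb C^p$, and note that $|Q_ne_j-e_j|=p^{-1/2}$. Put
$$
\psi_n=P\Phi_ne_1,\qquad A=\sum_n\langle\,\cdot\,,\psi_n\rangle\psi_n .
$$
This is the compression to $\mathcal H$ of the projection onto the closed span of the vectors $\Phi_ne_1$.

Fix $g\in L^\infty$, and let $\lambda_n$ be the first entry of $\Delta_n(g)$. By (6.1) and (6.3),
$$
T_g\psi_n=\lambda_n\psi_n+O(2^{-n/2}),\qquad T_g^*\psi_n=\overline{\lambda_n}\psi_n+O(2^{-n/2}).
$$
Thus $[T_g,A]$ is a norm convergent series of finite rank operators, and $A\in\operatorname{EssCom}(\mathcal T)$.

By (6.1), the first two diagonal entries of $A^{(n)}$ tend to $1$ and $0$. For $f\in VO$ and $K\in\mathcal K$, the difference of the same entries of $(T_f+K)^{(n)}$ tends to zero by (6.3), (6.4), and Lemma 6.5. Hence $A\ne T_f+K$.

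(b) Identify $\{1,\dots,p\}$ with $\{-1,1\}^n$. Let $R_n$ be the orthogonal projection of $\mathbb C^p$ onto the span of the $n$ coordinate functions. Then $R_n\le Q_n$, and every diagonal entry of $R_n$ equals $n/p$. The fourth moment bound for Rademacher sums gives
$$
\sum_j|c_j|^4\le3p^{-1}|c|^4,\qquad c\in\operatorname{ran}R_n . \tag{6.5}
$$
Set $R=\sum_n\Phi_nR_n\Phi_n^*$ and $S=J^*RJ$.

We first show that $\pi(S)\in\pi(\mathcal T)''$. By Theorem 1.1, it suffices to prove that $[T_f,S]$ is compact for real $f\in QC$. Let $f_1,\dots,f_p$ be the entries of $\Delta_n(f)$, and let $\tau_n$ be their mean. By (6.1) and (6.4),
$$
[\Delta_n(f),Q_n]=\Phi_n^*[M_f,P]\Phi_n+o(1)=o(1).
$$
Applying this matrix to $p^{-1/2}(1,\dots,1)$ gives $p^{-1}\sum_j|f_j-\tau_n|^2\to0$. Since $f$ is bounded, (6.5) and the Cauchy–Schwarz inequality yield
$$
\|(\Delta_n(f)-\tau_n)R_n\|^4\le3p^{-1}\sum_j|f_j-\tau_n|^4\to0 .
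$$
Using (6.1) and (6.4) again, we obtain
$$
M_f\Phi_nR_n=PM_f\Phi_nR_n+o(1)=P\Phi_n\Delta_n(f)R_n+o(1)=\tau_n\Phi_nR_n+o(1).
$$
As $f$ and $\tau_n$ are real, the finite rank operators $[M_f,\Phi_nR_n\Phi_n^*]$ tend to zero. They act on the mutually orthogonal spaces $L^2(\Omega\cap D_n)$, so $[M_f,R]$ is compact. Since $[M_f,P]$ is compact, so is $[T_f,S]$.

To show that $S\notin\mathcal T+\mathcal K$, define
$$
\Lambda_n(T)=\operatorname{Tr}\bigl((n^{-1}R_n-p^{-1}I)\,T^{(n)}\bigr),\qquad T\in\mathcal B(\mathcal H).
$$
The matrix $n^{-1}R_n-p^{-1}I$ has zero diagonal, operator norm at most $1/n$, and trace norm at most $2$. In particular, $\|\Lambda_n\|\le2$.

For $T=T_{g_1}\cdots T_{g_k}$, repeated use of (6.3) gives
$$
T^{(n)}=Q_n\Delta_n(g_1)Q_n\cdots Q_n\Delta_n(g_k)Q_n+o(1).
$$
Because $I-Q_n$ has rank one, this product is a diagonal matrix plus a matrix of rank at most $k+1$ and bounded norm. Hence $\Lambda_n(T)\to0$. By linearity, density, and (6.4), the same limit holds on $\mathcal T+\mathcal K$. On the other hand, (6.1) gives $S^{(n)}=R_n+o(1)$, so
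$$
\Lambda_n(S)=1-n/p+o(1)\to1 .
$$
Therefore $\pi(S)\in\pi(\mathcal T)''\setminus\pi(\mathcal T)$. ∎
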